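# Unjamming of the non-convex linear perceptron: exact logarithmic laws and the number of overlaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz, Sclocchi and Urbani found that the spherical perceptron with linear cost function unjams with logarithmic singularities. They derived them where the problem is convex. For the glassy part of the jamming line they gave scaling arguments, and proposed that the density $n_o$ of violated constraints vanishes as $\Delta\sigma^{0.83}$, where $\Delta\sigma$ is the distance from jamming. In this work we solve the glassy case for ground states, starting from the recently proved Parisi formula. We prove that the pressure is asymptotic to $[2\mathcal V\ln(1/\Delta\sigma)]^{-1/2}$, where $\mathcal V$ is the mean square contact force at jamming. We also prove that $n_o=\Delta\sigma^{1+o(1)}$, which excludes the proposed power law for ground states. Finally we show that if the gaps at jamming have exponent $\gamma$, then $n_o=\Delta\sigma\,[\ln(1/\Delta\sigma)]^{(1-\gamma)/(2\gamma)+o(1)}$. At margin $-1$, where $\gamma$ is known rigorously, the logarithm has exponent $0.71155\ldots$

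## I. Introduction

Soft constraints with cost $|h|^a$, $a>1$, unjam in a simple way: the pressure vanishes as the power $a-1$ of the distance from jamming, and the energy as the power $a$ [1,2]. The linear cost $a=1$ escapes this scheme. Its contacts carry forces up to a yield value, and its glassy minima stay isostatic at finite pressure [3].

Franz, Sclocchi and Urbani studied the corresponding transition in the spherical perceptron [4]. On the convex part of the jamming line their replica symmetric computation gives $p\sim|\ln\Delta\sigma|^{-1/2}$ and $n_o\sim\Delta\sigma$. The non-convex part is the one in the universality class of spheres [5]. There they argued for the same pressure law, assuming a Gaussian tail of the forces and extrapolating from the first avalanches. The same extrapolation, supported by simulations, led them to $n_o\sim\Delta\sigma^{0.83}$. They left open the analysis of the exact mean-field equations in this region.

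The theory has since become rigorous in two respects. The free energy formula predicted in [6] has been proved [7]. For the harmonic cost at margin $-1$, the gap and force exponents of [8], including the relation between them [9,10], have been derived from the microscopic model [11]. These works do not cover the unjamming of the linear model. That problem depends on the exponentially rare contacts that reach the yield force.

The purpose of this work is to control those contacts. We use the martingale form of the Parisi functional, which goes back to Mourrat [12] and was used for the perceptron in [11]. We also take from [11] the idea of reading the gap distribution from a two-sided perturbation of the potential. Our results concern ground states, whereas the simulations of [4] follow metastable minima. We return to this difference in the conclusions.

## II. The model and its unjamming laws

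A configuration is a vector $\mathbf X\in\mathbb R^N$ with $|\mathbf X|^2=N$. Given $M=\lfloor\alpha N\rfloor$ independent standard Gaussian patterns $\boldsymbol\xi_\mu$ and a margin $\sigma$, the gaps and the energy are

$$h_\mu=\frac{\boldsymbol\xi_\mu\cdot\mathbf X}{\sqrt N}-\sigma,\qquad H=\sum_\mu (h_\mu)_-,\qquad h_\pm=\max(\pm h,0). \tag{1}$$

Zero gaps are *contacts* and negative gaps are *overlaps*. We fix $\alpha>2$ and send $N\to\infty$ first.

We will see that $\min H/N$ converges to a convex function $e(\sigma)$, which is positive exactly above a point $\sigma_J<0$. For $\sigma_J<\sigma<0$ the number of overlaps in the ground state, divided by $N$, converges to a number $n_o$. We write $\Delta\sigma=\sigma-\sigma_J$. The pressure $p$ is $de/d\sigma$, or any number between the one-sided derivatives.

**Result 1.** *For every $\alpha>2$, as $\Delta\sigma\to0^+$,*

$$p\simeq\frac{e}{\Delta\sigma}\simeq\frac1{\sqrt{2\mathcal V\ln(1/\Delta\sigma)}},\qquad n_o=\Delta\sigma^{1+o(1)}. \tag{2}$$

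*Here $\simeq$ means that the ratio tends to one. The constant $\mathcal V\in(0,\infty)$ is the limit at jamming of the second moment $V_0$ of the forces, normalized to unit mean, in the Parisi solution (Sec. III B).*

We will also see that all configurations with vanishing energy density at $\sigma_J$ share one gap distribution $\rho_J$. Let $G_J(u)=\alpha\rho_J((0,u])$.

**Result 2.** *Suppose that for some $0<\gamma<1$*

$$G_J(u)=u^{1-\gamma+o(1)}\qquad(u\to0). \tag{3}$$

*Then the mean overlap and the density of overlaps obey*

$$\frac e{n_o}=p^{1/\gamma+o(1)},\qquad n_o=\Delta\sigma\,\Big[\ln\frac1{\Delta\sigma}\Big]^{\frac{1-\gamma}{2\gamma}+o(1)}. \tag{4}$$

Eq. (3) with $\gamma=0.41269\ldots$ is the replica prediction along the whole non-convex jamming line [2]. By [11] it is a theorem at the value of $\alpha$ where $\sigma_J=-1$ (Sec. V E). In terms of the force exponent $\theta=1/\gamma-2$, the exponent of the logarithm is $(1+\theta)/2=0.71155\ldots$

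Below, $c$ and $C$ are positive constants that do not depend on $\sigma$ near $\sigma_J$.

## III. The solution at zero temperature

### A. From the free energy to the ground state

Let $B$ be a Brownian motion on $[0,1]$, and let $\mathbb E_t,\mathbb P_t$ denote conditioning on its past up to time $t$. The order parameter is a measure $\nu=y(t)\,dt+\chi\delta_1$, where $\chi\ge0$ and $y\ge0$ is nondecreasing and integrable. The susceptibility $\lambda(t)=\nu([t,1])$ is concave and nonincreasing. For an adapted control $u_t$ and a potential $U$, define

$$Z^u=B_1-\sigma+\int u\,d\nu,\qquad c_U(\lambda)=\inf_u\mathbb E\Big[U(Z^u)+\frac12\int u^2d\nu\Big].$$

Theorem 1.1 of [7], after rescaling by the inverse temperature $\beta$, reads as follows. For bounded continuous $U$, the free energy density of $\sum_\mu U(h_\mu)$, with the uniform probability on the sphere, converges in probability to

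$$\sup_{\chi=0,\ y\le\beta}\Big\{\alpha c_U(\lambda)-\frac12\int_0^1\Big(\frac1{\lambda(t)}-\frac1{\beta(1-t)}\Big)dt\Big\}. \tag{5}$$

We now introduce a *force* $F$, a function of $B$ with values in $[0,1]$. We put $F_t=\mathbb E_tF$ and $Z=B_1-\sigma+\int F_t\,d\nu$, and we define

$$D(F,\lambda)=\mathbb E[F(\sigma-B_1)]-\frac12\int\mathbb EF_t^2\,d\nu,\qquad \mathcal P(F,\lambda)=\alpha D-\frac12\int_0^1\frac{dt}{\lambda}. \tag{6}$$

Completing the square gives, for every control,

$$\mathbb E\Big[Z^u_-+\frac12\int u^2d\nu\Big]=D+\frac12\mathbb E\int(u_t-F_t)^2d\nu+\mathbb E[Z^u_-+FZ^u]. \tag{7}$$

The last term is nonnegative. The functional $D$ is concave and continuous in $F$, with gradient $-Z$. It therefore has a maximizer, which satisfies $F=0$ where $Z>0$ and $F=1$ where $Z<0$. Taking $u_t=F_t$ in (7) shows that $c_{h_-}=\max_FD$.

Let $\psi$ be bounded and 1-Lipschitz. Since $\mathbb E(Z^u-Z)^2\le\lambda(0)\,\mathbb E\int(u_t-F_t)^2d\nu$, Eq. (7) also gives, for every $F$ and every real $\epsilon$,

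$$c_{h_-+\epsilon\psi}(\lambda)\ge D(F,\lambda)+\epsilon\,\mathbb E\psi(Z)-\tfrac12\epsilon^2\lambda(0). \tag{8}$$

With high probability the matrix with rows $\boldsymbol\xi_\mu/\sqrt N$ has bounded norm. Replacing $h_-$ by $\min(h_-,R)$ then changes $H/N$ by $O(1/R)$, uniformly in $\mathbf X$. The same replacement lowers $c_U$ by $O(1/R)$ at fixed $\lambda$. Hence (5) holds for $U=h_-+\epsilon\psi$. Restricting the partition function to a small cap shows that the free energy and the minimal energy differ by $O(\beta^{-1}\ln\beta)$.

To send $\beta\to\infty$ we use two comparisons. If $\lambda\le\beta(1-t)$, then

$$\frac1{\lambda+1/\beta}\le\frac1\lambda-\frac1{\beta(1-t)}+\frac1{\beta(1-t)+1/\beta},\qquad D(F,\lambda+1/\beta)\ge D(F,\lambda)-\frac1{2\beta}.$$

So for $U=h_-$, (5) is at most $\sup\mathcal P+O(\beta^{-1}\ln\beta)$. Conversely, given any $\lambda$, concavity makes $\min(\lambda,\beta(1-t))$ admissible in (5). Its integral term is at most $\frac12\int dt/\lambda$, and its $D$ and $Z$ converge to those of $\lambda$. We conclude that

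$$\frac{\min H}N\to e(\sigma)=\sup_{F,\lambda}\mathcal P(F,\lambda), \tag{9}$$

which is convex and nondecreasing in $\sigma$.

When $e>0$ the supremum is attained. Indeed $D\le|\sigma|F_0+\sqrt{F_0}-\lambda(0)F_0^2/2$, so along a maximizing sequence $F_0$ stays away from zero and $\lambda(0)$ stays bounded. A subsequence of $F$ converges weakly, and $\lambda$ converges locally uniformly on $[0,1)$. The functional $\mathcal P$ is upper semicontinuous for this convergence.

The second comparison, applied to (8) at a maximizer, gives with high probability and for all $\mathbf X$

$$\frac HN+\frac\epsilon N\sum_\mu\psi(h_\mu)\ge e+\epsilon\alpha\mathbb E\psi(Z)-\frac\alpha2\epsilon^2\lambda(0)-o(1).$$

We use both signs of $\epsilon$ and optimize. For fixed $\delta>0$, every configuration with $H\le N(e+\delta)$ then satisfies

$$\Big|\frac1N\sum_\mu\psi(h_\mu)-\alpha\mathbb E\psi(Z)\Big|\le2\sqrt{\alpha\lambda(0)\delta}. \tag{10}$$

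Thus the law of $Z$ is the gap distribution of the ground state.

Finally, $\mathcal P$ is homogeneous: $\mathcal P(kF,\lambda/k)=k\mathcal P(F,\lambda)$. At $\sigma=0$, the choice $F=(B_1)_-$ with the best constant $\lambda$ gives $\mathcal P=\alpha/2-\sqrt{\alpha/2}>0$. Truncating and rescaling this $F$ shows that $e(0)>0$, so $\sigma_J<0$.

### B. Constitutive equations, a martingale formulation

For each $\sigma>\sigma_J$ we choose a maximizer. The number $p=\alpha\mathbb EF$ is a subgradient of $e$, and we work with this value of the pressure. Put $K=1/p$ and $\Lambda=p\lambda$. From now on $F$ is divided by $p$, and $y,\chi,\nu$ are multiplied by $p$. This leaves $Z$ unchanged, and

$$0\le F\le K,\qquad\alpha\mathbb EF=1,\qquad\mathcal P(F,\Lambda)=e/p.$$

We write

$$\Delta=1-t,\qquad V(s,t)=\int_s^t\Lambda^{-2},\qquad V(t)=V(t,1),\qquad V_0=V(0).$$

Let $f(t,x)$ be the optimal cost, for the potential $Kh_-$, starting from $x$ at time $t$. For $t<1$ it is smooth in $x$ and solves the Parisi equation $\dot f+\frac12f''-\frac y2f'^2=0$. The optimal control is $F_t=-f'(t,x_t)$, where $x_t=B_t-\sigma+\int_0^tyF_s\,ds$ [13].

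The dual formula (6) expresses $f(t,\cdot)$ as the Legendre transform of a $\Lambda(t)$-strongly convex function of the mean force. Therefore $a_t=f''(t,x_t)$ lies in $[0,1/\Lambda(t)]$. With $w_t=\mathbb E_tZ=x_t+\Lambda(t)F_t$, Itô's formula gives

$$dF_t=-a_t\,dB_t,\qquad dw_t=(1-\Lambda a_t)\,dB_t,\qquad\frac d{dt}\mathbb Ea_t=y\,\mathbb Ea_t^2. \tag{11}$$

After time $t$, the quadratic variation of the force is at most $V(t)$, and that of the gap is at most $\Delta$. Both martingales obey the corresponding Gaussian tail bounds.

We next vary $\nu$. Define

$$g(t)=\alpha\mathbb EF_t^2-V(0,t),\qquad\Gamma(t)=\int_t^1g.$$

The derivative of $\mathcal P$ in a direction $\nu'$ is $-\frac12\int g\,d\nu'$. The directions $\delta_1$, $\mathbf 1_{[t,1]}ds$ and $\pm\nu$ give, respectively,

$$g(1)\ge0,\qquad\Gamma\ge0,\qquad\int g\,d\nu=0.$$

The first condition implies $V_0<\infty$. Together they imply that $\chi g(1)=0$ and that $\Gamma$ vanishes on the support of $dy$. Since $g(0)>0$, we have $\Gamma(0)>0$, so $y$ vanishes near $0$.

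On the support of $dy$, $\Gamma$ is minimal, so $g=0$ there. If $\chi=0$ this support accumulates at $1$, since otherwise $V_0=\infty$. Calling $\mathcal S$ the support together with the point $1$, we obtain

$$g=\Gamma=0\ \text{ on }\mathcal S,\qquad V_0=\alpha\mathbb EF^2,\qquad e=\alpha\mathbb EZ_-. \tag{12}$$

The last equality follows from (7) and $\int g\,d\nu=0$.

Two sum rules follow. By (11), $\alpha\mathbb Ea_t-1/\Lambda$ has derivative $yg'$. Since $g\,dy=0$, it equals $m+yg$ for a constant $m$. Since $\Gamma\,dy=0$, we have $\int_t^1yg=y(t)\Gamma(t)\ge0$. Therefore

$$\alpha\int_t^1\mathbb Ea_s\,ds\ge\int_t^1\frac{ds}\Lambda+m\Delta\qquad\text{for all }t, \tag{13}$$

with equality at $t=0$ and on $\mathcal S$. At $t=0$, comparison with (6) gives $m=e/p-\sigma$. Up to the factor $-p$, this is the multiplier of the spherical constraint in [4]. Near jamming $c\le m\le C$, because $0\le e\le p\Delta\sigma$ and $\sigma_J<0$.

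The covariance of the two martingales gives

$$\alpha\mathbb E[F_tZ]-\alpha\mathbb E[FZ]=\alpha\int_t^1\mathbb E[a_s(1-\Lambda a_s)]\,ds.$$

For $t\in\mathcal S$ the right side is $m\Delta-\int_t^1\Lambda\,dg$, and the last integral vanishes by parts. As $\alpha\mathbb E[FZ]=-Ke$,

$$\alpha\mathbb E[F_tZ]=m\Delta-Ke\qquad(t\in\mathcal S). \tag{14}$$

### C. Uniform bounds and isostaticity

Let $A=\int_t^1a_s^2ds\le V(t)$ and $k>0$. The exponential martingale gives $\mathbb Ee^{-kF_t}=\mathbb Ee^{-kF-k^2A/2}\le\mathbb Ee^{-k^2A/2}$. Bounding the exponential by its chord,

$$\alpha\mathbb E(1-e^{-kF_t})\ge\frac{\alpha\mathbb E(F-F_t)^2}{V(t)}\Big(1-e^{-k^2V(t)/2}\Big). \tag{15}$$

By (12), the prefactor equals one for $t\in\mathcal S$, $t<1$. At $t=0$ it equals $1-1/(\alpha V_0)$, and the left side is at most $k$. For $k=1/2$ this is impossible if $V_0\ge8$.

Moreover $\Lambda(0)/\alpha\le\alpha\int\mathbb EF_t^2d\nu=\int dt/\Lambda\le\sqrt{V_0}$. Hence

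$$1/\alpha\le V_0<8,\qquad c\le\Lambda(0)\le C,\qquad\Lambda(t)\ge\Delta\,\Lambda(0). \tag{16}$$

These bounds and $\mathcal P(F,\Lambda)>0$ show that $\sigma_J$ is finite. They also show that all moments of $Z$ are bounded uniformly near jamming.

We now count contacts for $\sigma_J<\sigma<0$. Suppose that a ground state had at most $N-2$ of them. There would be a vector $\mathbf d$ orthogonal to $\mathbf X$ and to their patterns. Consider the points $(\mathbf X\pm\epsilon\mathbf d)/s$ of the sphere, where $s>1$. For small $\epsilon$ the contacts open, because $\sigma<0$. The mean energy of the two points is $H/s+O\sigma(1-1/s)<H$, with $O$ the number of overlaps. So there are at least $N-1$ contacts, as observed in [3].

Conversely, cover the sphere by $(3/u)^N$ balls of radius $u\sqrt N$. If some configuration has $k\ge N$ gaps with $|h_\mu|\le u$, these gaps have Euclidean norm at most $Cu\sqrt k$ at the nearest center. The probability of this is at most $2^M(3/u)^N(Cu)^k$. Hence, for small $u$, no configuration has more than $N(1+C/\ln(1/u))$ such gaps.

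Combining these facts with (10), we find that $O/N\to n_o=\alpha\mathbb P(Z<0)$, and that

$$\alpha\mathbb P(Z=0)=1,\qquad G(u):=\alpha\mathbb P(Z\le u)-1\le n_o+\frac C{\ln(1/u)}. \tag{17}$$

Since $Z\le B_1-\sigma+K\Lambda(0)$, and $Z<0$ forces $F=K$,

$$e^{-CK^2}\le\min(e,n_o),\qquad n_o\le\alpha\exp\Big[-\frac{(K-1/\alpha)^2}{2V_0}\Big]. \tag{18}$$

In particular $p\to0$ and $n_o\to0$ at jamming.

Two elementary estimates will be used repeatedly. With $q=e^{-u^2/(2\Delta)}$, the Gaussian bound on $Z-w_t$ gives

$$\mathbb P_t(F>0)\le q\ \text{ on }\{w_t>u\},\qquad\alpha\mathbb P(w_t\le u)\le\frac{1+G(2u)}{1-q}. \tag{19}$$

Also $(K-F)Z\ge0$. Taking conditional expectations and bounding the covariance of $F$ and $Z$,

$$(K-F_t)\,w_t\ge-\sqrt{\Delta\,V(t)}. \tag{20}$$

## IV. Pressure and energy close to unjamming

In this section we prove Result 1. We first show that the variance of the force is not produced arbitrarily close to $t=1$. We then bound the pressure from above and the energy from below.

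### A. The variance at the smallest scales

We claim that

$$\lim_{t\to1}\ \limsup_{\Delta\sigma\to0}V(t)=0. \tag{21}$$

Otherwise there is a sequence with $\Delta\sigma\to0$, $t\to1$ and $V(t)\ge2v>0$. We may assume that $t\in\mathcal S$, at the price of having only $V(t)\ge v$. To see this, let $t_1<t<t_2$ be the neighbors of $t$ in $\mathcal S\cup\{0\}$. If $t_1\to1$ along a subsequence, we use $t_1$. If not, we note that $\Lambda$ is affine between $t_1$ and $t_2$, so that

$$V(t_1,t_2)=\frac{t_2-t_1}{\Lambda(t_1)\Lambda(t_2)}. \tag{22}$$

By (16), $\Lambda(t_2)\ge c$. Then $V(t,t_2)\to0$ and we use $t_2$.

Take $u=\Delta^{1/4}$ in (19). Then $\alpha\mathbb E[F_t;w_t>u]\le C\sqrt q\to0$, and by (17) $\alpha\mathbb P(w_t\le u)\le1+o(1)$. Jensen's inequality and $\alpha\mathbb EF_t=1$ give $\alpha\mathbb E(1-e^{-kF_t})\le1-e^{-k}+o(1)$. For $k>2/v$ this contradicts (15).

### B. The probability of reaching the yield force

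Let $\Psi(z)=\mathbb P(B_1>z)$. Fix $0<\eta\le1/2$, and let $T$ be the first time at which the force equals $\eta K$. Let $t<1$ satisfy $\Lambda(t)\ge e^{-K}$. We show that for large $K$, on the event $T<t$,

$$\mathbb P_T\big(w_t\le-p\Lambda(t)\big)\ge\frac12\Psi\Big(\frac{(1-\eta)K+2p}{\sqrt{V(T,t)}}\Big). \tag{23}$$

First, a large force leaves almost no room for a positive gap. Put $q_s=\mathbb P_s(Z>0)\le\mathbb P_s(F=0)\le e^{-F_s^2/16}$. Since $Z$ has conditional variance at most one,

$$w_s\le\mathbb E_s[Z;Z>0]\le q_sw_s+\sqrt{q_s}.$$

Thus $w_s\le e^{-cK^2}$ whenever $F_s\ge\eta K/4$.

Consider now $W_s=F_s-w_s/\Lambda(s)=-x_s/\Lambda(s)$. It satisfies

$$dW_s=-\frac{dB_s}\Lambda-\frac{y\,w_s}{\Lambda^2}\,ds.$$

While $W_s\ge\eta K/4$, either $w_s\le0$ or $F_s\ge W_s$. In both cases $w_s\le e^{-cK^2}$, and the same bound holds at time $T$.

Let $Y_s=\eta K-\int_T^sdB/\Lambda$, and note that $\int_T^ty/\Lambda^2\le1/\Lambda(t)$. By continuity, if $Y$ stays above $\eta K/2$ on $[T,t]$, then $W_s\ge Y_s-2e^{-cK^2}/\Lambda(t)$ throughout this interval. If in addition $Y_t\ge K+2p$, then $W_t\ge K+p$, and so $w_t\le-p\Lambda(t)$. By the reflection principle these two conditions on $Y$ have probability

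$$\Psi\Big(\frac{(1-\eta)K+2p}{\sqrt{V(T,t)}}\Big)-\Psi\Big(\frac{K+2p}{\sqrt{V(T,t)}}\Big).$$

This proves (23).

It remains to reach the level $\eta K$. If $T>\eta$, then $w_\eta\le B_\eta-\sigma+\eta K\Lambda(0)$, while (20) gives $w_\eta\ge-1$. Hence

$$\mathbb P(T\le\eta)\ge\mathbb P\big(B_\eta<\sigma-1-\eta K\Lambda(0)\big)\ge e^{-C\eta K^2}$$

for large $K$, with $C$ independent of $\eta$. We use (23) at $t=1-\eta$, together with $e\ge\alpha\mathbb E(w_t)_-$, and obtain

$$\ln\frac1e\le K^2\Big[C\eta+\frac1{2V(\eta,1-\eta)}+o(1)\Big].$$

By (16) and (21), $V(\eta,1-\eta)$ approaches $V_0$ as $\eta\to0$. Since $e\le p\Delta\sigma$, we arrive at

$$\frac e{\Delta\sigma}\le p\le\frac{1+o(1)}{\sqrt{2V_0\ln(1/\Delta\sigma)}}. \tag{24}$$

### C. Cutting the tail of the forces

Define $\mathcal V=\liminf_{\Delta\sigma\to0}V_0$. We build a trial point at $\sigma$ from the maximizer at a smaller margin $\sigma'>\sigma_J$, whose quantities carry a prime. Fix $L>1$ and put $J=(F'-L)_+$. Expanding (6),

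$$\mathcal P_{\sigma'}(F'-J,\Lambda')=K'e'+\alpha\mathbb E[JZ']-\frac\alpha2\int\mathbb E(\mathbb E_tJ)^2d\nu'\ge-C\,\mathbb EJ^2.$$

Here we used $\alpha\mathbb E[JZ']\ge-K'e'$, which follows from $0\le J\le K'$. The pair $((F'-J)/L,\,L\Lambda')$ is admissible in (9). By homogeneity,

$$L\,e(\sigma)\ge(\sigma-\sigma')(1-\alpha\mathbb EJ)-C\,\mathbb EJ^2.$$

Both $\mathbb EJ$ and $\mathbb EJ^2$ are at most $Ce^{-(L-1)^2/(2V_0')}$. Send $\sigma'\to\sigma_J$ along a sequence with $V_0'\to\mathcal V$, and choose $(L-1)^2=2\mathcal V[\ln(1/\Delta\sigma)+\ln\ln(1/\Delta\sigma)]$. This gives

$$\frac e{\Delta\sigma}\ge\frac{1-o(1)}{\sqrt{2\mathcal V\ln(1/\Delta\sigma)}}. \tag{25}$$

Eqs. (24) and (25) force $V_0\to\mathcal V$ and prove the laws for $p$ and $e$. Every subgradient at $\sigma$ lies between our values of $p$ at $\sigma_J+\Delta\sigma/2$ and $\sigma_J+2\Delta\sigma$, so it obeys the same law.

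Eq. (18) now gives $n_o\le\Delta\sigma^{1+o(1)}$. Hölder's inequality gives $e=\alpha\mathbb EZ_-\le C_k\,n_o^{1-1/k}$ for every $k>1$, which is the matching lower bound. This completes the proof of Result 1.

## V. The number of overlaps

We now prove Result 2. The size of an overlap turns out to be $\sqrt\Delta$ at the time when $V(t)=p^2$. We therefore need $\Lambda$ and $V$ on scales that are powers of $p$. Exactly at jamming and at margin $-1$, sharper versions of the relations in Secs. V B and V C were proved in [11]. Here they are needed at positive pressure, with the forces capped at $K$, and we deduce them from (3) alone.

Put $\ell=\ln K$. We write $A\lesssim A'$ for $A\le p^{-o(1)}A'$, and $A\approx A'$ when this holds in both directions. A quantity is *negligible* if it is smaller than every power of $p$. By Result 1, $\Delta\sigma$, $e$ and $n_o$ are negligible.

All values of $u$ and $\Delta$ below are larger than some fixed power of $p$. A martingale with quadratic variation at most $v$ moves by more than $\ell\sqrt v$ with negligible probability, and we discard such events. By (19), $F_t$ is negligible when $w_t>\ell\sqrt\Delta$.

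### A. The gap distribution

A configuration with energy density $\delta$ at $\sigma_J$ has energy density at most $\delta+\alpha\Delta\sigma$ at $\sigma$. By (10), as $\delta\to0$ its gap distribution lies within $C\sqrt{K\Delta\sigma}$ of the law of $Z$, when tested on bounded 1-Lipschitz functions. This distance is negligible.

It follows that the law of $Z$ converges to a limit $\rho_J$, shared by all configurations of vanishing energy density at $\sigma_J$. By (17), $\alpha\rho_J(\{0\})=1$. Testing on ramps shows that $G(u)$ lies between $G_J(u/2)$ and $G_J(2u)$, up to negligible errors. Hypothesis (3) thus gives, for $u\le1$,

$$G(u)\approx u^{1-\gamma},\qquad\alpha\mathbb E[Z;0<Z\le u]\approx u^{2-\gamma}. \tag{26}$$

For the lower bound in the second relation, keep only $p^\epsilon u<Z\le u$, with $\epsilon$ arbitrarily small.

### B. The susceptibility

We show that

$$\Lambda(t)\approx\Delta^{(1-\gamma)/2}. \tag{27}$$

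*Upper bound.* Split the left side of (13) according to whether $w_t\le u=\ell\sqrt\Delta$. On this event use $a_s\le1/\Lambda$. On its complement $\mathbb E_t\int_t^1a_s^2ds\le\mathbb E_tF^2$ is negligible. By (19),

$$m\Delta\le G(2u)\int_t^1\frac{ds}\Lambda+\text{negligible}.$$

Concavity gives $\Lambda(s)\ge\Lambda(t)(1-s)/\Delta$. We use this down to $1-s=p^n$, with $n$ large, and use Cauchy–Schwarz beyond. The integral is then at most $n\ell\Delta/\Lambda(t)+\sqrt{8p^n}$. Hence $\Lambda(t)\lesssim G(2u)\lesssim\Delta^{(1-\gamma)/2}$.

*Lower bound on $\mathcal S$.* Let $t\in\mathcal S$ and $b=B_1-B_t$. The displacement $Z-x_t-b$ is nonnegative, has conditional mean $\Lambda(t)F_t$, and is at least $(x_t+b)_--Z_-$. Therefore

$$\Lambda(t)F_t\ge\varphi(x_t)-\mathbb E_tZ_-,\qquad\varphi(x)=\mathbb E(x+b)_-.$$

We claim that, up to a negligible error,

$$\varphi(x_t)\,\mathbb E_tZ_+\gtrsim\sqrt\Delta\;\mathbb E_t[Z;0<Z\le\sqrt\Delta].$$

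There are three cases.

- If $x_t\le0$, then $\varphi(x_t)\ge c\sqrt\Delta$.
- If $x_t>\ell^{2/3}\sqrt\Delta$, the right side is negligible, because $Z\ge x_t+b$.
- In between, $\mathbb E_tZ_+\ge c\sqrt\Delta$. Moreover $\varphi(x_t)\ge\sqrt\Delta\,\mathbb P_t(x_t+b\le-\sqrt\Delta)\ge e^{-C\ell^{2/3}}\sqrt\Delta\,\mathbb P_t(Z\le\sqrt\Delta)$.

By (14), $\alpha\mathbb E[F_tZ_+]=m\Delta$ up to a negligible error. The $L^2$ norm of $Z_-$ is also negligible. Averaging the claim and using (26) gives $\Lambda(t)\Delta\gtrsim\Delta^{(3-\gamma)/2}$, as required.

*Absence of long plateaus of $y$.* Since $\Lambda$ is monotone, it remains to show the following. For fixed $r,\epsilon>0$ and small $p$, the set $\mathcal S$ contains a point with $p^{r+\epsilon}\le\Delta\le p^r$. The idea is that a plateau would make the gap density flat, against (26).

Suppose there is no such point. Let $t_1<t_2$ be the neighboring points of $\mathcal S\cup\{0\}$, and put

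$$s=\min(t_2,1-p^{2r+\epsilon}),\qquad\tau=s-t_1\ge\frac{1-t_1}2,\qquad d^2=\tau\frac{\Lambda(s)}{\Lambda(t_1)}\le\tau.$$

If $s=t_2$, the two bounds already proved give

$$\frac{d^2}{1-s}\gtrsim\Big(\frac{1-t_1}{1-t_2}\Big)^{(1+\gamma)/2}\ge p^{-\epsilon/2}.$$

Otherwise, (22) applied on $[t_1,s]$ and (16) give $d^2\ge c\tau^2\ge cp^{2r}$. In both cases $z=p^{-\epsilon/8}\sqrt{1-s}$ satisfies $d/z\gtrsim p^{-\epsilon/8}$.

The event $3\ell\sqrt{1-s}\le Z\le z$ has probability $\approx z^{1-\gamma}$. On it $F_s$ is negligible and $0\le x_s\le2z$. Going back to time $t_1$,

$$x_{t_1}=w_{t_1}-\Lambda(t_1)F_{t_1}\ge-\ell\sqrt{1-t_1}-\ell\Lambda(t_1)\sqrt{V(t_1,s)}-\text{negligible}\ge-3\ell\tau/d.$$

On the plateau the Cole–Hopf transformation applies. The transition density from $x'$ at time $t_1$ to $x$ at time $s$ is

$$(2\pi\tau)^{-1/2}\exp\Big[-\frac{(x-x')^2}{2\tau}-yf(s,x)+yf(t_1,x')\Big].$$

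The function $f(s,\cdot)$ is nonincreasing. So for $x'\ge-3\ell\tau/d$ and $0\le x\le2z$, increasing $x$ by at most $d/\ell$ reduces this density by at most a factor $e^5$. Summing over the shifts $2z,4z,\ldots$ gives $\mathbb P(2z\le x_s\le d)\gtrsim(d/z)z^{1-\gamma}$.

On this last event $F_s$ is negligible and $0<Z\le2d$. Thus $d^{1-\gamma}\gtrsim d\,z^{-\gamma}$, that is $(d/z)^\gamma\lesssim1$. This is a contradiction, and (27) follows.

### C. The residual variance of the force

We show that, for $\Delta=p^{r+o(1)}$ with $r>0$,

$$V(t)\approx\Delta^\gamma. \tag{28}$$

The lower bound follows from $V(t)\ge\Delta/\Lambda(t)^2$. For the upper bound we must exclude a contribution from scales smaller than all powers of $p$.

Choose $t_0,t\in\mathcal S$ with $\Delta_0=1-t_0=p^{r+o(1)}$ and $\Delta\approx\Delta_0^{6/(1-\gamma)}$. By (27), $R=\ell\sqrt{V(t_0,t)}\approx\Delta_0^{\gamma/2}$.

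Eq. (14) gives $\alpha\mathbb E[F_{t_0}Z_+]\approx\Delta_0$. Gaps below $\Delta_0^2$ contribute at most $\Delta_0^2$, and gaps above $\ell$ contribute negligibly. For the remaining gaps $F_t$ is negligible, and so $F_{t_0}\le2R$. Hence

$$\alpha\mathbb E[F_t;F_{t_0}\le2R]=\alpha\mathbb E[F_{t_0};F_{t_0}\le2R]\gtrsim\Delta_0.$$

On the event $F_{t_0}\le2R$ we have $F_t\le3R$. With $u=\ell\sqrt\Delta$, it follows that $\alpha\mathbb P(w_t\le u,\,F_t\le3R)\gtrsim\Delta_0$.

Now use (15) with $k=1/R$, together with (19):

$$1-e^{-V(t)/(2R^2)}\le1+G(2u)-e^{-3}\alpha\mathbb P(w_t\le u,\,F_t\le3R)+\text{negligible}.$$

Since $G(2u)\lesssim\Delta_0^3$, we get $e^{-V(t)/(2R^2)}\gtrsim\Delta_0$, and so $V(t)\le C\ell R^2$. Thus $V(t_0)\lesssim\Delta_0^\gamma$. Monotonicity and the absence of long plateaus extend this bound to points outside $\mathcal S$.

### D. The size of the overlaps

Define $t_*$ and $t'$ by $V(t_*)=p^2$ and $V(t')=p^2\ell^2$. By (27) and (28),

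$$1-t_*\approx1-t'\approx p^{2/\gamma},\qquad p\Lambda(t_*)\approx p^{1/\gamma}. \tag{29}$$

Let $T$ and $T'$ be the first times at which the force reaches $K/2$ and $K-p$. The probability that $T'\le1$ and $V(T)<v_0$ is at most $e^{-K^2/(9v_0)}$. By (18), for a small enough constant $v_0$ this is negligible even relative to $e$ and $n_o$. We compare both quantities with

$$Q=\alpha\,\mathbb E\Big[\Psi\Big(\frac K{2\sqrt{V(T)}}\Big);\ T<1,\ V(T)\ge v_0\Big].$$

For $V(T)\ge v_0$, shifting $K/2$ by $O(p)$ or $V(T)$ by $O(p^2)$ changes this Gaussian tail by a bounded factor. Eq. (23) with $\eta=1/2$ therefore gives $\alpha\mathbb P(w_{t_*}\le-p\Lambda(t_*))\ge cQ$.

We also have $p^2\Lambda(t_*)^2=V(t_*)\Lambda(t_*)^2\ge1-t_*$. By Cantelli's inequality, on the event just considered $Z<0$ with conditional probability at least $1/2$. Thus

$$n_o\ge cQ,\qquad e\ge cQ\,p\Lambda(t_*). \tag{30}$$

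For the upper bounds, write the force as a time-changed Brownian motion. For $t>T$,

$$\mathbb P_T(T'\le t)\le2\Psi\Big(\frac{K/2-p}{\sqrt{V(T,t)}}\Big).$$

Consequently $\alpha\mathbb P(T'\le1)\le CQ$ and $\alpha\mathbb P(T'\le t')\le CQe^{-c\ell^2}$. An overlap requires $T'\le1$, and at that time (20) gives

$$\mathbb E_{T'}Z_-\le\sqrt{1-T'}\,\Big(1+K\sqrt{V(T')}\Big).$$

Splitting according to whether $T'\le t'$,

$$n_o\le CQ,\qquad e\le CQ\Big[(1+\ell)\sqrt{1-t'}+Ke^{-c\ell^2}\Big]. \tag{31}$$

The exponentially small factor $Q$ cancels in the ratio, and (29)–(31) give $e/n_o\approx p^{1/\gamma}$. Since $e\simeq p\Delta\sigma$, we obtain $n_o/\Delta\sigma\approx p^{1-1/\gamma}$. With (2), this proves Result 2.

### E. The case of margin $-1$

For the harmonic cost at $\sigma=-1$, Ref. [11] proves three facts. There is a sharp satisfiability threshold $\alpha_c$. A vanishing minimal energy density implies satisfiability at every smaller $\alpha$. The Gibbs gap distribution, in the ordered limit $N\to\infty$, $\beta\to\infty$, $\alpha\downarrow\alpha_c$, satisfies (3) with $0.4126930<\gamma<0.4126934$. We check that this is our jamming point.

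The linear and harmonic minimal energy densities vanish together. One direction is Cauchy–Schwarz. For the other, note that in the ground state of $H$ a constraint is violated by no more than it is in the ground state of the other $M-1$ constraints. The latter violation is the negative part of a Gaussian variable. So $\sum_\mu(h_\mu)_-^3/N$ has bounded mean, and we conclude by $\sum h_-^2\le(\sum h_-)^{1/2}(\sum h_-^3)^{1/2}$.

Adding $\delta N$ patterns raises either minimal energy density by $O(\delta)$. Hence $e(-1)=0$ at $\alpha_c$, while $e(-1)>0$ for $\alpha>\alpha_c$.

Take the rescaled maximizer at $(\alpha,-1)$ and evaluate $\mathcal P$ on it at $(\alpha_c,\sigma)$, with $\sigma>-1$. By (16) the value is at least $\sigma+1-O(\alpha-\alpha_c)$, which is positive for $\alpha$ close to $\alpha_c$. By homogeneity $e(\sigma)>0$ at $\alpha_c$, and so $\sigma_J=-1$. Also $\alpha_c>2$, since zero margin is satisfiable for $\alpha<2$.

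Finally, the Gibbs configurations of [11] have $H/N\to0$ in the ordered limit. By Sec. V A their gap distribution is $\rho_J$. Eq. (4) therefore holds at $\alpha_c$ with no further hypothesis.

## VI. Conclusions and perspectives

We have determined how the ground state of the linear perceptron unjams in the glassy phase. The logarithmic laws proposed in [4] for the pressure and the energy hold for every $\alpha>2$, and their amplitude is fixed by the mean square force at jamming. Inserting the replica symmetric value $\mathcal V=\pi/2$ of the point $\alpha=2$ in (2) reproduces the amplitude computed in [4].

The number of overlaps does not follow a power law with exponent smaller than one. Energy and overlaps come from the same rare contacts, so they share the same exponentially small factor. Criticality enters only through the size of an overlap, which is $p^{2+\theta}$ up to subpolynomial factors. This size produces the exponent $(1+\theta)/2$ of the logarithm.

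Two questions remain open. The first is to prove (3) on the rest of the jamming line, which would make Result 2 unconditional for all $\alpha>2$. The second concerns the metastable minima visited by the compression algorithm of [4], to which our proofs do not apply.

On the second question we can offer only an indication. If the $o(1)$ in (4) is dropped, the local slope of $\ln n_o$ against $\ln\Delta\sigma$ is $1-0.71/\ln(1/\Delta\sigma)$, which equals $0.83$ near $\Delta\sigma=0.015$. The measured exponent may thus be an effective one. Measuring the mean overlap against the pressure would test this, because Eq. (4) predicts the power $2.42$ for it.
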